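\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\om{\omega}
\def\va{\mathbf a}
\def\vb{\mathbf b}
\def\vc{\mathbf c}
\def\vd{\mathbf d}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The first failure of a divisibility property]
{Bounds for the first failure of a divisibility property of
binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $a$ has a prime factor not dividing $b$, and let $f(a,b)$ be the
least $n$ for which $bn+1$ does not divide $\binom{an+bn}{an}$. Guo and
Krattenthaler gave a bound for $f(a,b)$ which is roughly exponential in
$c=a+b$. We prove that $\log f(a,b)\ll\sqrt c\,\log^4c$ in all cases, and that
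$f(a,b)$ is at most quasi-polynomial in $c$ if $2a\le b$. We also show that
there is no polynomial bound: $f(p,p^2-3p+1)>p^{\log p-2}$ for all primes
$p\ge7$. In the range $2a\le b\le3a$ our upper and lower bounds match, and the
maximal order of $\log f(a,b)$ is $\log^2c$.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Kummer \cite{Kummer} and Lucas \cite{Lucas}, it has been
known that the prime divisors of a binomial coefficient can be read off from
the digits of its entries. This explains, for instance, why $n+1$ always
divides $\binom{2n}n$. It also underlies Pomerance's theorem \cite{Pom} that,
for fixed $j\ge1$, the number $n+j$ divides $\binom{2n}n$ for almost all $n$.
Z.-W.~Sun found the following extension of the first fact.

\begin{thm}[{\cite[Theorem~1.1]{Sun}}]
For all positive integers $a$, $b$ and $n$, the number $\binom{an+bn}{an}$ is a
multiple of $(bn+1)/\gcd(a,bn+1)$.
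\end{thm}

Thus $bn+1$ always divides $\binom{an+bn}{an}$ if every prime factor of $a$
divides $b$. Sun conjectured that otherwise divisibility fails infinitely
often. He wrote $f(a,b)$ for the least $n\ge1$ at which it fails, with
$f(a,b)=0$ if there is none, and he computed values such as $f(7,36)=279$ and
$f(22,200)=6462$. Guo and Krattenthaler settled the conjecture in a
quantitative form.

\begin{thm}[{\cite[Theorem~2.1]{GK}}]\label{thm:GK}
If a prime $p$ divides $a$ but not $b$, then $bn+1\nmid\binom{an+bn}{an}$ for
infinitely many $n$, and
$$
f(a,b)\le\frac{p^{\varphi(a+b)}-1}{a+b}.
$$
\end{thm}

They noted that $\varphi(a+b)$ can be replaced by the order of $p$ modulo
$a+b$, which is no gain in the worst case, and that even this bound is probably
far from the truth. The later papers \cite{MY,Vse,YM} deal with the conjectures
posed in \cite{GK}. We know of no other upper bound for $f(a,b)$, and of no
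earlier result on how large it can be.

This paper has three aims. The first is to lower the exponent in
Theorem~\ref{thm:GK} to about its square root, for all $a$ and $b$
(Theorem~\ref{thm:all}). The second is to give a quasi-polynomial bound when
$2a\le b$ (Theorem~\ref{thm:quasi}). The third is to show that $f(a,b)$ is not
polynomially bounded (Theorem~\ref{thm:low}), and that the first bound in
Theorem~\ref{thm:quasi} is optimal when $b/a$ is bounded
(Corollary~\ref{cor:sharp}). The results are stated in
Sections~\ref{sec:I} and \ref{sec:II}. Section~\ref{sec:aux} reduces the upper
bounds to the expansion of a finite directed graph, and
Sections~\ref{sec:quasi}--\ref{sec:low} contain the proofs. What remains open
is described in Section~\ref{sec:open}.

Logarithms are natural, and all constants implied by $\ll$, $\gg$ and
$O(\cdot)$ are absolute.

\section{Results, I: upper bounds}\label{sec:I}

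In this section $a$ and $b$ are positive integers, $c=a+b$, and $p$ is a prime
dividing $a$ but not $b$. Our first bound needs no further hypothesis. For
comparison, the logarithm of the bound in Theorem~\ref{thm:GK} is
$\gg c/\log\log c$ for large $c$.

\begin{thm}\label{thm:all}
We have $\log f(a,b)\ll\sqrt c\,\log^4c$.
\end{thm}

Much more can be proved if $a$ is at most half of $b$.

\begin{thm}\label{thm:quasi}
If $2a\le b$, then
\begin{equation}\label{eq:ratio}
\log f(a,b)\ll (b/a)^2\log^2c
\end{equation}
and
\begin{equation}\label{eq:30}
\log f(a,b)\ll\log^{30}c.
\end{equation}
\end{thm}

The proof of Theorem~\ref{thm:all} uses the following complement to the remark
of Guo and Krattenthaler on the order of $p$. It shows that a common factor of
$a$ and $b$ costs very little.

\begin{thm}\label{thm:order}
If $P$ is the multiplicative order of $p$ modulo $c/\gcd(a,b)$, then
$\log f(a,b)\ll(P+\log c)\log^2c$.
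\end{thm}

\section{Results, II: lower bounds}\label{sec:II}

Sun's values might suggest that $f(a,b)$ is bounded by a fixed power of $a+b$.
This is false, even when $a$ is prime.

\begin{thm}\label{thm:low}
For every prime $p\ge7$, we have
\begin{gather}
f(p,\,p^2-3p+1)>p^{\log p-2},\label{eq:low1}\\
f\big(p(p+1)^2,\,(p+1)(3p^2-5p+1)\big)>p^{\frac13\log p-5}.\label{eq:low2}
\end{gather}
\end{thm}

The pairs in \eqref{eq:low2} satisfy $2a\le b\le3a$. So in this range we
obtain the exact order of growth.

\begin{cor}\label{cor:sharp}
There are constants $C_1,C_2>0$ such that, for all large $N$,
$$
\exp(C_1\log^2N)\le
\max_{\substack{2a\le b\le3a\\a+b\le N}}f(a,b)\le\exp(C_2\log^2N).
$$
\end{cor}

\section{Auxiliary results}\label{sec:aux}

In Sections~\ref{sec:aux}--\ref{sec:all} we keep the notation of
Section~\ref{sec:I} and put
$$
d=a/p,\qquad g=\gcd(a,b),\qquad \rho=c/a,\qquad k=\lceil\log c/\log p\rceil.
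$$
Since $p<c$, we have $k\ge2$ and $k\log p\le2\log c$. Digits are always taken
in base $p$. We use Lucas' theorem in the following form.

\begin{thm}[Lucas \cite{Lucas}]
For integers $0\le x\le z$, we have $p\nmid\binom zx$ if and only if each digit
of $x$ is at most the corresponding digit of $z$.
\end{thm}

The next lemma collects two standard facts about expansion; cf.\ \cite{BS}.

\begin{lem}\label{lem:std}
{\rm(a)} Let $X$ and $T$ be subsets of a finite abelian group $H$, and suppose
that every element of $H$ is a sum of $k$ elements of $T$. Then some $t\in T$
satisfies $|(X+t)\setminus X|\ge\min(|X|,|H\setminus X|)/(2k)$.

{\rm(b)} Let $K\ge1$, and let $X_0\subseteq\dots\subseteq X_L$ be non-empty
proper subsets of a set $Y$ with $|Y|\le c$. If
$|X_{i+1}\setminus X_i|\ge\min(|X_i|,|Y\setminus X_i|)/K$ for all $i<L$, then
$L\ll K\log c$.
\end{lem}

\begin{proof}
(a) The function $t\mapsto|(X+t)\setminus X|$ is subadditive, and its mean
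over $H$ is $|X|\,|H\setminus X|/|H|$.

(b) The ratio $|X_i|/|Y\setminus X_i|$ lies between $1/c$ and $c$, and at each
step it grows by a factor of at least $1+1/K$.
\end{proof}

We now construct a version of the usual carry automaton. Let $G$ be the abelian
group with generators $\va,\vb$ and the single relation $b\va=a\vb$. Let
$s\colon G\to\Z$ be the homomorphism with $s(\va)=a$ and $s(\vb)=b$. Its image
is $g\Z$ and its kernel has order $g$. (If $g=1$, one may simply identify $G$
with $\Z$.) Since $p\nmid g$, an element $\om$ is divisible by $p$ in $G$
exactly when $p\mid s(\om)$, and the quotient is unique. Put
$$
\vc=\va+\vb,\qquad \vd=\va/p.
$$
We write $G(x,y]$ for the set of all $\om$ with $x<s(\om)\le y$, and similarly
for other intervals. If $s(\mathbf m)=m>0$, then $G/\Z\mathbf m$ has order $m$,
and every half-open interval of length $m$ provides a system of representatives
for it. The group $G/\Z\vc$ is generated by $\vd$, and $G/\Z\vd$ is generated
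by $\vb$.

Our graph has the vertex set $\Omega=G(0,c)$. Given $\om\in\Omega$, let
$u\in\{0,\dots,p-1\}$ be determined by $p\mid s(\om)+ub$. The arcs leaving
$\om$ are
\begin{equation}\label{eq:arc}
\om\longrightarrow(\om+u\vb+y\va)/p,\qquad 0\le y\le u.
\end{equation}
Their end points lie in $\Omega$. Multiplication by $p$ modulo $\vc$ is a
permutation $S$ of $\Omega$, and multiplication by $p$ modulo $\vb$ is a
permutation $S'$ of $G(0,b]$. Explicitly,
$$
S\om=p\om-\lfloor ps(\om)/c\rfloor\vc,\qquad
S'\om=p\om-(\lceil ps(\om)/b\rceil-1)\vb.
$$
By \eqref{eq:arc}, the graph contains the arcs
\begin{align}
S\om&\longrightarrow\om-y\vd&&\text{for }\om\in\Omega,\ 0\le y<ps(\om)/c,
\label{eq:S}\\
S'\om&\longrightarrow\om+y\vd&&\text{for }\om\in G(0,b],\ 0\le y<ps(\om)/b.
\label{eq:S'}
\end{align}

For $A\subseteq\Omega$, let $\partial A$ be the set of vertices outside $A$
which receive an arc from $A$.

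\begin{lem}\label{lem:walk}
Let $K\ge1$. If $\min(|A|,|\Omega\setminus A|)\le K|\partial A|$ for every
$A\subseteq\Omega$ with $\partial A\ne\emptyset$, then
$\log f(a,b)\ll K\log c\,\log p$.
\end{lem}

\begin{proof}
The vertex $\om_1=\vb+(p-1)\vd$ satisfies $S\om_1=\vb$. As $S$ has finite
order, the arcs $S\om\to\om$ give a walk from $\om_1$ to $\vb$. Let $A_i$ be
the set of vertices which can be reached from $\om_1$ in at most $i$ steps. As
long as $\vb\notin A_i$, the set $\partial A_i=A_{i+1}\setminus A_i$ is
therefore non-empty. By Lemma~\ref{lem:std}(b), there is a walk from $\om_1$
to $\vb$ of length $L\ll K\log c$.

Put the arc $\vb\to\om_1$ in front of this walk, and let $(u_i,y_i)$,
$0\le i\le L$, be the parameters in \eqref{eq:arc} along the resulting closed
walk. Then $y_0=p-1$ and
$$
p^{L+1}\vb=\vb+\sum_{i=0}^L(u_i\vb+y_i\va)p^i.
$$
Hence $X\vb=Y\va$, where $X=\sum(p-1-u_i)p^i$ and $Y=\sum y_ip^i$. This means
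that $X=an$ and $Y=bn$ for an integer $n$ with $1\le n<p^{L+1}$. The digits of
$X+Y$ are $p-1-u_i+y_i$, so $p\nmid\binom{an+bn}{an}$ by Lucas' theorem. On the
other hand, $p\mid bn+1$, because $y_0=p-1$.
\end{proof}

The values of $n$ found in \cite{GK} belong to the closed walks which use only
the arcs $S\om\to\om$. Our gain comes from the remaining arcs.

From now on we fix $A\subseteq\Omega$ with $\delta:=|\partial A|\ge1$. Let
$\chi$ be its indicator function, and let $B$ be the smaller of the sets $A$
and $\Omega\setminus A$. Our task is to bound $|B|$ in terms of $\delta$.

Call a vertex $\om$ \emph{bad} if $\om\in\partial A$, or if
$\chi(S\om)\ne\chi(\om)$, or if $s(\om)\le b$ and $\chi(S'\om)\ne\chi(\om)$.
All other vertices are \emph{good}. The vertices with $S\om\in A$ and
$\om\notin A$ lie in $\partial A$. As $S$ is a permutation, there are equally
many with $S\om\notin A$ and $\om\in A$. The same holds for $S'$. Hence there
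are at most $3\delta$ bad vertices, and
\begin{equation}\label{eq:inv}
|B\,\triangle\,S^iB|\le2|i|\delta\qquad(i\in\Z).
\end{equation}

\begin{lem}\label{lem:local}
Let $\om$ and $\om'=\om+y\vd$ be good vertices with $0\le y<ps(\om)/b$, or,
equivalently, $0\le y<ps(\om')/c$. Then $\chi(\om')\le\chi(\om)$, with equality
if $s(\om)\le b$.
\end{lem}

\begin{proof}
If $\om'\in A$, then $S\om'\in A$, so $\om\in A\cup\partial A$ by \eqref{eq:S}.
Since $\om$ is good, $\om\in A$. For $s(\om)\le b$, the converse follows in the
same way from \eqref{eq:S'}.
\end{proof}

A \emph{string} is the intersection of $G(b/p,c)$ with a coset of $\Z\vd$,
ordered by $s$. A string has at least $p$ elements, and a coset of $\Z\vd$
contains at most $2p\rho$ vertices.

\begin{lem}\label{lem:string}
Consider a string containing exactly $m$ bad vertices.

{\rm(a)} After removal of at most $2\rho m$ vertices, $\chi$ is non-increasing
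on the string.

{\rm(b)} If $2a\le b$ and $p>3m$, then $(m+1)b/p\le b/2$, and $\chi$ takes the
same value at all but at most $3m$ of the vertices of the string which lie in
$G((m+1)b/p,\,c-d]$.
\end{lem}

\begin{proof}
Consecutive good vertices of the string differ by $y\vd$ with $y\le m+1$. By
Lemma~\ref{lem:local}, $\chi$ is non-increasing on the good vertices with
$s>(m+1)b/p$, and constant on those with $(m+1)b/p<s\le b$. The string has at
most $\lceil mb/a\rceil\le\rho m$ vertices with $s\le(m+1)b/p$. This proves
(a).

In (b) we have $p\ge2m+2$, which is the first assertion. Let $\om'$ be a good
vertex of the string with $b<s(\om')\le c-d$, and put
$r=\lfloor(c-s(\om'))/d\rfloor$. Then $1\le r<p$, and $r$ determines $\om'$
within the string. For every integer $i$ with $r/2<i\le r$, the vertex
$\om=\om'-(p-i)\vd$ lies in $G(b-a,b]\subseteq G(b/2,b]$, and
$$
ps(\om')/c>p-(r+1)a/c\ge p-(r+1)/3>p-i.
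$$
If $r>2m$, one of these vertices $\om$ is good, and then $\chi(\om')=\chi(\om)$
by Lemma~\ref{lem:local}. So the only possible exceptions are the $m$ bad
vertices and those with $r\le2m$.
\end{proof}

The next lemma says that if $\chi$ is nearly constant on strings, then it is
nearly constant. The random walk in its proof is of the type studied by Chung,
Diaconis and Graham \cite{CDG}.

\begin{lem}\label{lem:const}
Let $\Delta\ge\delta$, and let $F\colon G/\Z\vd\to\{0,1\}$ be a function, which
we also view as a function on $G$. Suppose that one of the following statements
holds, with at most $\Delta$ exceptional vertices:
\begin{enumerate}
\item[(i)] $\chi=F$ on $G(b/p,c)$;
\item[(ii)] $2a\le b$, and $\chi\le F$ on $G(b/p,c)$, with equality on
$G(b/p,c-d]$.
\end{enumerate}
Then $|B|\ll\rho k\Delta$.
\end{lem}

\begin{proof}
Consider the $a$ pairs $(j,x)$ with $0\le j<p$ and $x\in G/\Z\vd$. We claim
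that
\begin{equation}\label{eq:F}
F(px-j\vb)=F(x)\quad\text{for all but $O(\Delta)$ pairs $(j,x)$.}
\end{equation}
Let $\om$ be the representative of $x$ in $G[(jc+b)/p,(jc+c)/p)$. Then
$S\om=p\om-j\vc$ represents $px-j\vb$, and $(j,x)\mapsto S\om$ is a bijection
onto $G[b,c)$. In particular, $px-j\vb$ takes every value exactly $p$ times.

Both $\om$ and $S\om$ lie in $G(b/p,c)$, since $b/p$ is not an integer. As
$\chi(S\om)=\chi(\om)$ for good $\om$, this proves \eqref{eq:F} in case (i).

In case (ii), for $j\ge1$, we argue in the same way with the vertices $\om-\vd$
and $S(\om-\vd)=S\om-\va$. Both lie in $G(b/p,c-d]$, because $b-a\ge b/2$. For
$j=0$ we have $s(\om)<c/p\le c-d$, so that
$$
F(x)=\chi(\om)=\chi(S\om)\le F(px)
$$
with $O(\Delta)$ exceptions. Thus only $O(\Delta)$ of the differences
$F(px-j\vb)-F(x)$ are negative. Since the sum of all these differences is zero,
\eqref{eq:F} follows.

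Now choose $x_0\in G/\Z\vd$ and $j_0,\dots,j_{k-1}\in\{0,\dots,p-1\}$ uniformly
and independently, and put $x_{i+1}=px_i-j_i\vb$. Each $x_i$ is uniformly
distributed. By \eqref{eq:F}, the probability that $F(x_k)\ne F(x_0)$ is
$O(k\Delta/a)$. On the other hand, $x_k=p^kx_0-z\vb$, where $z$ is uniform on
$\{0,\dots,p^k-1\}$ and independent of $x_0$. As $p^k\ge d$, each value of
$x_k$ has conditional probability at least $1/(2d)$, given $x_0$. So if $F$
takes its rarer value on $h$ classes, the probability above is at least
$h/(2d)$. Hence $h\ll k\Delta/p$, and $F$ is constant on $\Omega$ apart from
$O(\rho k\Delta)$ vertices.

It remains to compare $\chi$ and $F$ on all of $\Omega$. For given $j$ and $x$,
at most $\lceil\rho\rceil$ vertices $\om$ in the class $x$ satisfy
$\lfloor ps(\om)/c\rfloor=j$. So, by \eqref{eq:F}, we have $F(S\om)=F(\om)$ for
all but $O(\rho\Delta)$ vertices. The map $S$ multiplies $s(\om)$ by $p$ if
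$s(\om)<b/p$, and it multiplies $c-s(\om)$ by $p$ if $s(\om)>c-d$. Therefore
one of $\om,S\om,\dots,S^k\om$ lies in $G(b/p,c-d]$, where $\chi=F$ with at
most $\Delta$ exceptions. As $S$ is a permutation, we conclude that
$\chi(\om)\ne F(\om)$ for only $O(\rho k\Delta)$ vertices.
\end{proof}

\section{Proof of Theorem \ref{thm:quasi}}\label{sec:quasi}

\begin{proof}[Proof of \eqref{eq:ratio}]
On a coset of $\Z\vd$ whose string contains $m$ bad vertices, let $F$ be the
value given by Lemma~\ref{lem:string}(b) if $p>3m$, and let $F=0$ otherwise. We
count the vertices of the string at which statement (ii) of
Lemma~\ref{lem:const} fails. If $m=0$, there are none, by both parts of
Lemma~\ref{lem:string}. If $0<3m<p$, there are at most $3m+\rho m+1$. If
$p\le3m$, the whole string has at most $6\rho m$ vertices.

So Lemma~\ref{lem:const} applies with $\Delta\ll\rho\delta$, and it gives
$|B|\ll\rho^2k\delta$. By Lemma~\ref{lem:walk},
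$$
\log f(a,b)\ll\rho^2k\log c\,\log p\ll(b/a)^2\log^2c.\qedhere
$$
\end{proof}

If $\rho$ is large, the strings are too long for this argument. In return, the
step $\om\mapsto\om+y\vd$ hardly changes $s(\om)/c$, so it can be repeated many
times.

\begin{proof}[Proof of \eqref{eq:30}]
Put $\ell=\log c$. We regard $\Omega$ as a subset of the cyclic group
$\Gamma=G/\Z\vc$, on which $S$ is multiplication by $p$. We write $\theta(\om)$
for the fractional part of $s(\om)/c$. Let $M\ge\max(k,\ell^2)$ be an integer,
to be chosen at the end, and suppose that $\rho\ge2M$.

\medskip
\emph{Step 1. The number $\varepsilon=\delta+|B\cap G(b,c)|$ satisfies}
\begin{equation}\label{eq:eps}
\varepsilon\ll\ell\,(\delta+|B|/\rho).
\end{equation}

A string has at most $p$ vertices in $G(b,c-d]$, and at least
$p\lfloor b/(2a)\rfloor\gg p\rho$ vertices in $G(b/2,b]$. Let it contain $m$
bad vertices. If more than $3m$ of its vertices in $G(b,c-d]$ belong to $B$,
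then $p>3m$, and by Lemma~\ref{lem:string}(b) all but $3m$ of its vertices in
$G(b/2,b]$ belong to $B$. Summing over the strings, we get
$|B\cap G(b,c-d]|\ll\delta+|B|/\rho$. Every vertex of $G(c-d,c)$ is taken into
$G(b,c-d]$ by at most $k$ applications of $S$, and $\chi$ can change on the way
only at a bad vertex. This proves \eqref{eq:eps}.

\medskip
\emph{Step 2. Let $\eta>0$, and let $W\ge k$ and $w$ be integers with
$0\le w\le Wp\eta$. Then all but $O(kW\varepsilon)$ of the elements $\om\in B$
with $\theta(\om)\ge\eta$ satisfy $\om+w\vd\in B$.}

For $\om\in B$, let $i\ge0$ be minimal with $p^i\theta(\om)\ge1/p$. Then $i<k$
and $\theta(p^i\om)=p^i\theta(\om)$. We treat each value of $i$ separately. Put
$y=\max(1,\lfloor p^{i+1}\eta\rfloor)$. If $\theta(\om)\ge\eta$, then
$\theta(p^i\om)\ge y/p$. Since $p^iw\le2Wy$, we can fix a representation
$p^iw=y_1+\dots+y_{2W}$ with integers $0\le y_j\le y$. Consider the elements
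$$
\om_j=p^i\om+(y_1+\dots+y_j)\vd,\qquad 0\le j\le2W.
$$
For all but $O(W\varepsilon)$ choices of $\om$, we have $\om_0\in B$ by
\eqref{eq:inv}, and no $\om_j$ is bad or lies in $B\cap G(b,c)$. In that case,
Lemma~\ref{lem:local} shows inductively that every $\om_j$ lies in
$B\cap G[yc/p,b]$. In particular $p^i(\om+w\vd)\in B$. By \eqref{eq:inv}, this
gives $\om+w\vd\in B$, with $O(k\delta)$ further exceptions.

\medskip
We want to apply Step 2 with $\eta=1/M$, so we must show that few elements of
$B$ have $\theta<1/M$. For this we compare different scales. For real $D>0$,
let $i(D)$ be the integer $i$ with $1/(pM)<Dp^{-i}\le1/M$, and put
$$
Z(D)=\{\om\in\Gamma:\theta(p^{-i(D)}\om)<Dp^{-i(D)}\},\qquad
\Lambda=|B|/M+\ell M^3\varepsilon.
$$
Note that $Z(pD)=pZ(D)$.

\medskip
\emph{Step 3. If $\rho/(2M)\le D/D'\le\rho/M$, then}
\begin{equation}\label{eq:spread}
|(B\cap Z(D'))\setminus Z(D)|\ll\Lambda+|i(D)|\,\delta.
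\end{equation}

By \eqref{eq:inv}, we may assume that $i(D)=0$. Let $X$ be the set on the left
of \eqref{eq:spread}; its elements have $\theta\ge D$. Put $y=\lceil pD\rceil$,
so that $D\le y/p\le MD$. Since $D'\le D$, the integer $j=-i(D')$ is
non-negative. We have $Z(D')=\{\om:\theta(p^j\om)<\eta'\}$, where
$\eta'=p^jD'\le1/M$. Adding $y\vd$ to $\om$ increases $\theta(p^j\om)$ by
$\sigma=p^jy/(p\rho)$ modulo $1$, and
$$
1\le\eta'/\sigma=\rho D'p/y\le2M.
$$
Let $V=\lfloor M\eta'/\sigma\rfloor$. Then $M\le V\le2M^2$ and $V\sigma\le1$.
Thus the points $t\sigma$, $0\le t<V$, are at least $\sigma$ apart modulo $1$.
As $X\subseteq Z(D')$, an element of $\Gamma$ therefore lies in at most
$\eta'/\sigma+1\le4V/M$ of the sets $X+ty\vd$, $0\le t<V$. By Step~2, with
$\eta=D$ and $W=2M^3$, each of these sets lies in $B$, apart from
$O(kM^3\varepsilon)$ elements. Hence
$$
V\big(|X|-O(kM^3\varepsilon)\big)\le4V|B|/M,
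$$
which gives \eqref{eq:spread}.

\medskip
\emph{Step 4. Only $O(\ell^2\Lambda)$ elements of $B$ have $\theta<1/M$.}

The set in question is $B\cap Z(1/M)$. Let $h\ll\ell$ be the least integer with
$2^h\ge p^{k}$. The interval
$$
\big[(\rho/(2M))^h/M,\ (\rho/M)^h/M\big]
$$
contains $k$ consecutive powers of $p$. Each of these powers $D$ is joined to
$1/M$ by a geometric progression with $h$ steps, whose ratio lies between
$\rho/(2M)$ and $\rho/M$. All terms of the progression have
$0\le i(\cdot)\le hk\ll M$. So $h$ applications of \eqref{eq:spread} give
$$
|(B\cap Z(1/M))\setminus Z(D)|\ll h\Lambda.
$$
It now suffices to show that no vertex lies in all $k$ sets $Z(D)$. If $D$ is a
power of $p$, then $Dp^{-i(D)}\le1/p$. A common vertex would thus give
$\om\in\Omega$ with $\theta(p^j\om)<1/p$ for $0\le j<k$. Then
$0<\theta(\om)<p^{-k}\le1/c$, which is impossible.

\medskip
\emph{Step 5. Conclusion.}
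By Step~4, and Step~2 with $\eta=1/M$ and $W=M$, we have
$|(B+y\vd)\setminus B|\ll\ell^2\Lambda$ for $0\le y<p$. By \eqref{eq:inv}, the
same bound holds for the translations by $yp^i\vd$ with $0\le i<k$. Every
element of $\Gamma$ is a sum of $k$ elements of this form. Hence
Lemma~\ref{lem:std}(a) yields
$$
|B|\ll\ell^3\Lambda=\ell^3|B|/M+\ell^4M^3\varepsilon.
$$
We choose $M=\lceil C\ell^3\rceil$ with a sufficiently large absolute constant
$C$. Using \eqref{eq:eps}, we obtain $|B|\ll\ell^{14}(\delta+|B|/\rho)$.

Let $C'$ be a second sufficiently large absolute constant. If
$\rho\ge C'\ell^{14}$, then indeed $\rho\ge2M$, and
$|B|\ll\ell^{14}\delta$. Lemma~\ref{lem:walk} then gives
$\log f(a,b)\ll\ell^{16}$. If $\rho<C'\ell^{14}$, then \eqref{eq:30} follows
from \eqref{eq:ratio}.
\end{proof}

\section{Proofs of Theorems \ref{thm:all} and \ref{thm:order}}\label{sec:all}

Write $a=ga_0$, $b=gb_0$ and $c=gc_0$, and let $P$ be the order of $p$ modulo
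$c_0$.

\begin{proof}[Proof of Theorem \ref{thm:order}]
As in \cite{GK}, we start from $n_0=(p^P-1)/c_0$. For $1\le r<p$, the digits of
$rc_0n_0=r(p^P-1)$ in positions $0,1,\dots,P$ are
$$
p-r,\ p-1,\ \dots,\ p-1,\ r-1.
$$
The number $ra_0n_0$ is divisible by $p$ and less than $rp^P$, so none of its
digits exceeds the corresponding digit of $rc_0n_0$.

Put $Q=p^{P+k}$ and $T=\{rp^j:0\le r<p,\ 0\le j<k\}$. Consider an integer
$$
z=1+Qt_1+\dots+Q^Lt_L,\qquad t_1,\dots,t_L\in T.
$$
Its non-zero digits are at least $P+1$ positions apart. Hence no digit of
$a_0n_0z$ exceeds the corresponding digit of $c_0n_0z$. Moreover,
$b_0n_0z\equiv c_0n_0\equiv-1\pmod p$. So, if $g\mid z$, then $n=n_0z/g$
satisfies $p\mid bn+1$ and $p\nmid\binom{cn}{an}$. In that case
$f(a,b)\le n\le Q^{L+2}$.

Let $X_L\subseteq\Z/g\Z$ be the set of residues of these integers $z$. We have
$X_{L+1}=X_L+Q^{L+1}T\supseteq X_L$, and every residue is a sum of $k$ elements
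of $Q^{L+1}T$. By both parts of Lemma~\ref{lem:std}, $X_L=\Z/g\Z$ for some
$L\ll k\log c$. Therefore
$$
\log f(a,b)\ll k\log c\cdot(P+k)\log p\ll(P+\log c)\log^2c.\qedhere
$$
\end{proof}

When $P$ is large, we use equidistribution. Write $e(x)=e^{2\pi ix}$. The
inequalities of Erd\H os--Tur\'an and Koksma
\cite[Chapter~2, Theorems~2.5 and 5.1]{KN} combine to the following statement.
If $\psi$ is a function on $[0,1]$ with total variation $V$ and integral zero,
then, for all $x_1,\dots,x_N\in[0,1)$ and all integers $R\ge1$,
\begin{equation}\label{eq:ETK}
\Big|\sum_{i=1}^N\psi(x_i)\Big|\ll
V\bigg(\frac NR+\sum_{r=1}^R\frac1r\Big|\sum_{i=1}^Ne(rx_i)\Big|\bigg).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By Theorem~\ref{thm:quasi}, we may assume that $\rho<3$. For real $x$ with
$b/p<x<c$, put
$$
\psi(x/c)=\frac1p\Big(\#\{i\ge1:x+id<c\}-\#\{i\ge1:x-id>b/p\}\Big),
$$
and let $\psi=0$ on the rest of $[0,1]$. On the interval $(b/(pc),1)$, this
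function is non-increasing, bounded by $3$ in absolute value, and odd about the
midpoint. So it has integral zero and total variation $O(1)$. For
$X\subseteq\Omega$, write $\psi(X)=\sum_{\om\in X}\psi(s(\om)/c)$.

If $X$ consists of the first $h$ vertices of a string with $H$ vertices, then,
since $H\ge p$,
\begin{equation}\label{eq:psi}
\psi(X)=h(H-h)/p\ge\tfrac12\min(h,H-h).
\end{equation}
In particular, $\psi(\Omega)=0$ and $|\psi(A)|=|\psi(B)|$. By
Lemma~\ref{lem:string}(a), we can change $A$ in $O(\delta)$ vertices to obtain
a set $A'$ which meets every string in an initial segment. On each coset of
$\Z\vd$, let $F=1$ if $A'$ contains at least half of the string, and $F=0$
otherwise. By \eqref{eq:psi}, statement (i) of Lemma~\ref{lem:const} holds with
at most $2\psi(A')+O(\delta)$ exceptions. Hence
$|B|\ll k(\delta+|\psi(B)|)$.

We now apply \eqref{eq:ETK} with $R=Ck$, where the absolute constant $C$ is an
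integer so large that the term $|B|/R$ can be absorbed on the left. This gives
\begin{equation}\label{eq:B}
|B|\ll k\delta+k\sum_{r=1}^R\frac{|E_r|}r,\qquad\text{where }
E_r=\sum_{\om\in B}e(rs(\om)/c).
\end{equation}

Let $J=\lceil\sqrt c\,\rceil$. If $P\le RJ$, the theorem follows from
Theorem~\ref{thm:order}. So suppose that $P>RJ$, and let $1\le r\le R$. We
claim that the numbers $rp^j$, $0\le j<J$, are distinct modulo $c_0$.
Otherwise, $p^j\equiv1$ modulo $c_0/\gcd(r,c_0)$ for some $j$ with $0<j<J$. The
units modulo $c_0$ which are congruent to $1$ modulo $c_0/\gcd(r,c_0)$ form a
group of order at most $r$. So $P\le rj$, a contradiction.

Consequently, the $J$ characters $\om\mapsto e(rp^js(\om)/c)$ of $G/\Z\vc$ are
distinct. We average over them, as is usual for exponential sums over geometric
progressions. By \eqref{eq:inv}, the Cauchy--Schwarz inequality and
orthogonality,
$$
|E_r|\le\bigg|\sum_{\om\in B}\frac1J\sum_{j=0}^{J-1}e(rp^js(\om)/c)\bigg|
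+2J\delta\le\sqrt{|B|c/J}+2J\delta.
$$
Thus \eqref{eq:B} becomes
$|B|\ll k\log k\,(c^{1/4}|B|^{1/2}+c^{1/2}\delta)$. Since $\delta\ge1$, this
implies $|B|\ll(k\log k)^2\sqrt c\,\delta$. Finally, Lemma~\ref{lem:walk} gives
$$
\log f(a,b)\ll k^3\sqrt c\,\log c\,\log p\ll\sqrt c\,\log^4c.\qedhere
$$
\end{proof}

\section{Proofs of Theorem \ref{thm:low} and of Corollary \ref{cor:sharp}}
\label{sec:low}

The idea is to choose $a$ and $b$ so that Lucas' condition forces many of the
lowest digits of $an-1$ to be close to $p-1$.

\begin{lem}\label{lem:trap}
Suppose that $p$ is the only prime dividing $a$ but not $b$, and that
$p^2\nmid a$. Let $\alpha(x)=\sum_{i\ge1}\alpha_ix^i$ have non-negative integer
coefficients and satisfy $\alpha(p)=a/(a+b)$ in the ring of $p$-adic integers.
Write
$$
\frac{\alpha(x)}{1-\alpha(x)}=\sum_{i\ge0}m_ix^i.
$$
If $m_i\le p-2$ for $0\le i\le L$, then $f(a,b)>p^L/a$.
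\end{lem}

\begin{proof}
Let $c=a+b$ and $n=f(a,b)$, which is positive by Theorem~\ref{thm:GK}. Some
prime $q$ divides $bn+1$ to a higher power than it divides $\binom{cn}{an}$. By
the identity
$$
(bn+1)\binom{cn}{an-1}=an\binom{cn}{an},
$$
it divides $an$ to a higher power than it divides $\binom{cn}{an-1}$. Since
$q\nmid bn$, we must have $q=p$. As $p^2\nmid an$, it follows that
$p\nmid\binom{cn}{an-1}$.

For $i\ge0$, write the digits of $an-1$ and $cn$ in position $i$ as $p-1-u_i$
and $p-1-w_i$, respectively. Lucas' theorem gives $0\le w_i\le u_i$. In the
$p$-adic integers we have $\sum u_ip^i=-an$ and $1+\sum w_ip^i=-cn$. Therefore,
with $\alpha_0=0$,
$$
\sum_{i\ge0}u_ip^i=\alpha(p)\Big(1+\sum_{i\ge0}w_ip^i\Big)=\sum_{i\ge0}v_ip^i,
\qquad v_i=\alpha_i+\sum_{j<i}\alpha_{i-j}w_j.
$$
We also have $m_i=\alpha_i+\sum_{j<i}\alpha_{i-j}m_j$.

We show by induction that $u_i=v_i\le m_i$ for $i\le L$. If this holds for all
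$j<i$, then $w_j\le m_j$ for $j<i$, and hence $0\le v_i\le m_i<p$. The
displayed identity gives $u_i\equiv v_i\pmod p$, so that $u_i=v_i$.

In particular, $u_L\le p-2$. The digit of $an-1$ in position $L$ is thus
non-zero, whence $an>p^L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
For both pairs, $p$ is the only prime dividing $a$ but not $b$, and
$p^2\nmid a$.

For \eqref{eq:low1}, we have $a+b=(p-1)^2$, and we take $\alpha(x)=x/(1-x)^2$.
Then $\sum m_ix^i=x/(1-3x+x^2)$, so $m_i$ is the Fibonacci number of index
$2i$, and
$$
m_i\le\frac1{\sqrt5}\Big(\frac{3+\sqrt5}2\Big)^i\le\frac{e^i}{\sqrt5}.
$$
Lemma~\ref{lem:trap} applies with $L=\lfloor\log p\rfloor$ and gives
\eqref{eq:low1}.

For \eqref{eq:low2}, we have $a+b=(p+1)(2p-1)^2$, and we take
$\alpha(x)=x(1+x)/(1-2x)^2$. Over the real numbers, $\alpha(1/8)=1/4$, so
$\sum m_i8^{-i}=1/3$ and $m_i\le8^i/3$. Lemma~\ref{lem:trap} applies with
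$L=\lfloor\log p/\log8\rfloor$. As $a<p^4$ and $\log8<3$, we obtain
\eqref{eq:low2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
The upper bound follows from \eqref{eq:ratio}. For the lower bound, use
Bertrand's postulate to choose a prime $p$ between $\frac14N^{1/3}$ and
$\frac12N^{1/3}$. For large $N$, the pair in \eqref{eq:low2} then satisfies
$2a\le b\le3a$ and $a+b\le N$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:open}

We have determined the maximal order of $\log f(a,b)$ only when $2a\le b$ and
$b/a$ is bounded. For unbounded $b/a$, there remains the gap between the
exponents $2$ and $30$. For $2a>b$, we have not proved a quasi-polynomial
bound. We expect that the examples in Theorem~\ref{thm:low} are essentially the
worst ones.

\begin{conj}
If $a$ has a prime factor not dividing $b$, then $\log f(a,b)\ll\log^2(a+b)$.
\end{conj}

This cannot follow from Lemma~\ref{lem:walk} alone, because the graph need not
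expand when $a>b$. For example, let $p=2$, $a=2^j$ and $b=2^j-1$, and identify
$G$ with $\Z$. The arcs are $s\to s/2$ for even $s$, and
$$
s\to\frac{s-1}2+2^{j-1},\qquad s\to\frac{s-1}2+2^j
$$
for odd $s$. None of them increases the sum of the binary digits, so there are
large sets with empty boundary and large complement. In this example the order
of $p$ modulo $a+b$ is only $j+1$, and Theorem~\ref{thm:order} applies.

It would be enough, for a quasi-polynomial bound in all cases, to show that a
small order is the only obstruction. More precisely, is there a constant $C$
such that the hypothesis of Lemma~\ref{lem:walk} holds with $K\ll\log^Cc$
whenever $P\ge\log^Cc$?

\end{document}
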